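\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\tilde{\mathcal{M}}}
\newcommand{\hM}{\hat{\mathcal{M}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\Cl}{\mathcal{C}^\wedge}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title{A Short Construction of Fermionic Projectors\\
with a Distributional $\M P$-Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Finster's theorem that the fermionic projector of the
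vacuum has spherically symmetric regularizations with a distributional
$\M P$-product. We first solve the problem in position space, ignoring the
required form in momentum space. We then approximate this solution in measure
by surface states. An algebraic inequality controls the set on which the
approximation fails. No expansion near the light cone is needed. The same proof
shows that the limit of the product inside the lower mass cone can be changed by
any continuous function with the right symmetries.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The principle of the fermionic projector~\cite{PFP}, from which the theory of
causal fermion systems developed, describes the vacuum by filled Dirac seas.
Their kernel~$P$ is singular on the light cone. The Euler--Lagrange equations of
the theory contain two nonlinear expressions in~$P$, the gradient~$\M$ of the
Lagrangian and the product~$Q=\frac12 \M P$. These make sense only after~$P$ has
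been regularized. The stability analysis in~\cite[\S5.6]{PFP} assumes that, when
the regularization is removed, $\M$ tends to a Lorentz invariant distribution and
the Fourier transform of~$Q$ tends to the convolution one would expect. This is
called the assumption of a \emph{distributional $\M P$-product}.

Finster proved that regularizations with this property
exist~\cite[Theorem~2.3]{F}. To our knowledge, his is the only proof so far. It
takes up Sections~3--11 of~\cite{F} and relies on computer algebra. The
divergences are computed by expanding near the light cone. They are then
cancelled one after another with the help of four layers of different scaling,
followed by separate constructions near the origin and near infinity. For uses of
the resulting formula for~$Q$ see~\cite{FH, FKO}. More recently, Finster and
Fischer~\cite[Appendix~B]{FF} argued that the assumption is too restrictive for
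physically realistic systems; this does not concern the existence theorem.

In this paper we prove the full theorem without computing any divergence. The
proof rests on three observations.
\begin{description}
\item[(a)] The convex hull of the possible values of the pair~$(\M,Q)$ is a whole
vector space. Hence a rapidly oscillating step function, used in place of~$P$,
can give~$\M$ and~$Q$ any averages we like.
\item[(b)] After a small deformation of the mass shells, high-energy states of
small amplitude approximate any such function \emph{in measure}.
\item[(c)] Both~$\M$ and~$Q$ vanish wherever the radial component of~$P$ is large
compared to its scalar and time components.
\end{description}
Convergence in measure is usually too weak for nonlinear expressions. Here it
suffices because of~(c). We approximate the scalar and time components first.
Where this fails, we switch off~$\M$ and~$Q$ with a large radial component. Where
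the approximation of the radial component fails in turn, $\M$ and~$Q$ are bounded
in terms of the two components which are already fixed.

Several ideas are taken from earlier work. The spherically symmetric ansatz, the
use of small regularization tails, and the idea of suppressing~$\M$ by making the
eigenvalues of the closed chain non-real are due to Finster~\cite{F}. So is the
idea of changing the Fourier transform of~$Q$ by polynomials through contributions
at the origin. Reaching a convex hull by fast oscillations is the basic step of
convex integration~\cite{G}. Observation~(b) builds on Menshov's representation
of measurable functions by trigonometric series, in the version for one-sided
spectra due to Kozma and Olevski\u{\i}~\cite{KO}. We prove the simple case that we
need. None of the lemmas of~\cite{F} is used.

\section{Preliminaries, Statement of the Results}

\subsection{The Vacuum and its Regularizations}

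We use the setting of~\cite[Sections~2.2 and~5]{F}. Minkowski space has signature
$(+,-,-,-)$. We write $\xi=y-x=(t,\vec x)$ and $k=(\omega,\vec k)$, and set
$r=|\vec x|$ and $p=|\vec k|$. Distributions are tempered, and
$\hat Z(k)=\int Z(\xi)\,e^{-ik\xi}\,d^4\xi$. The adjoint of a $4\times4$ matrix is
$Z^*=\gamma^0Z^\dagger\gamma^0$.

Given masses $m_\beta>0$ and weights $\rho_\beta>0$, the fermionic projector of
the vacuum $P(x,y)=P(\xi)$ is defined by
\[
\hat P(k)=\sum_{\beta=1}^3\rho_\beta\,(\slashed k+m_\beta)\,
\delta(k^2-m_\beta^2)\,\Theta(-\omega)\,.
\]
Away from the light cone it is smooth, and by Lorentz invariance it is there a
linear combination of~$\slashed\xi$ and the identity matrix.

The regularizations considered in~\cite{F} are \emph{homogeneous}, have
\emph{vector-scalar structure}, are \emph{spherically symmetric} and are composed
of \emph{surface states}. These properties are expressed by the ansatz
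$P^\varepsilon(x,y)=P^\varepsilon(\xi)$ with
\begin{equation}\label{ansatz}
\hat P^\varepsilon(k)=\sum_{\beta=1}^3\frac{8\pi^3}{p}\,\Theta(-\omega)\,
\delta\big(p-K_\beta(\omega)\big)
\big(\slashed k\,g_\beta(\omega)+\gamma^0f_\beta(\omega)+h_\beta(\omega)\big)\,,
\end{equation}
where $K_\beta,g_\beta,f_\beta,h_\beta\ge0$. The closed chain is
$A^\varepsilon_{xy}=P^\varepsilon(\xi)P^\varepsilon(-\xi)
=P^\varepsilon(\xi)P^\varepsilon(\xi)^*$, and the gradient of the Lagrangian is
\begin{equation}\label{Mdef}
\M[A]=\begin{cases}2A-\frac12\Tr(A)&\text{if the eigenvalues of $A$ are real,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
(One may also set $\M[A]=0$ when all eigenvalues coincide. Our proof covers both
conventions.) For a matrix~$Z$ we abbreviate
\[
\M(Z)=\M[ZZ^*]\,,\qquad Q(Z)=\tfrac12\,\M(Z)\,Z\,,
\]
and we let $Q^\varepsilon$ be the function $\xi\mapsto Q(P^\varepsilon(\xi))$.

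The function~$\M(P)$ is defined only away from the light cone. One considers
extensions of it of the form
\begin{equation}\label{tM}
\tM=\slashed\partial\,\Box F\,,\qquad F(\xi)=\Theta(\xi^2)\,\epsilon(t)\,g(\xi^2)\,,
\end{equation}
where $\epsilon$ is the sign function, $g$ is real and $F$ is a regular
distribution. Since~$F$ is Lorentz invariant and odd in~$t$, the Fourier
transform~$\hM$ of~$\tM$ is supported in $\{k^2\ge0\}$. Therefore the convolution
\begin{equation}\label{conv}
\hat Q(k)=\frac12\int\frac{d^4k'}{(2\pi)^4}\;\hM(k')\,\hat P(k-k')
\end{equation}
extends over a bounded set if~$k$ lies in the lower mass cone
$\Cl=\{k^2>0,\ \omega<0\}$. It thus defines a distribution on~$\Cl$. The theorem
below refers to its values at points; in fact $\hat Q$ is a continuous
function~\cite[\S5.6]{PFP}. We only use that these values are the limits of the
mollifications of~$\hat Q$, which is true of any point value of a distribution.

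We call a function $R(k)=R^s(k)+R_j(k)\gamma^j$ \emph{symmetric} if its
coefficients are real, $R^s$ and~$R_0$ are invariant under spatial rotations, and
$(R_1,R_2,R_3)$ rotates like a vector. The function~$\hat Q$ is symmetric. Indeed,
$\hM$ and~$\hat P$ have real coefficients, and Lorentz invariance excludes a
bilinear component in~\eqref{conv}.

\subsection{Statement of the Results}

\begin{Thm}\label{thm1}
Let~$\tM$ be any distribution of the form~\eqref{tM} which agrees with~$\M(P)$
away from the light cone. Then there is a
family~$(P^\varepsilon)_{\varepsilon>0}$ such that, as $\varepsilon\searrow0$:
\begin{description}
\item[(1)] Each~$P^\varepsilon$ has the form~\eqref{ansatz}, and
$P^\varepsilon\to P$ as distributions.
\item[(2)] $\M[A^\varepsilon_{xy}]\to\tM$ as distributions.
\item[(3)] $\hat Q^\varepsilon(k)\to\hat Q(k)$ for every $k\in\Cl$.
\item[(4)] For every $k\notin\Cl$, the eigenvalues of~$\hat Q^\varepsilon(k)$ are
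real for small~$\varepsilon$ and tend to~$+\infty$.
\end{description}
Moreover, $\hat P^\varepsilon$ is supported in $\{|k|\le\varepsilon^{-1}\}$, the
function $Q^\varepsilon$ is integrable, and $P^\varepsilon\to P$ locally uniformly
away from the light cone.
\end{Thm}

Assertions (1)--(4) are~\cite[Theorem~2.3]{F}, except that~(4) now includes the
boundary of~$\Cl$. With no extra work we also get the following result. The case
$R=c_2+c_3\slashed k+c_4k^2$ is~\cite[Theorem~2.4]{F}.

\begin{Thm}\label{thm2}
For every continuous symmetric function~$R$ on~$\Cl$, Theorem~\ref{thm1} remains
true with~{\rm(3)} replaced by
\begin{description}
\item[(3$'$)] $\hat Q^\varepsilon(k)\to\hat Q(k)+R(k)$ for every $k\in\Cl$.
\end{description}
\end{Thm}

We fix some notation for the proofs. The Euclidean norms on~$\R^4$ are written
$|\xi|$ and~$|k|$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to one on~$[0,1]$
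and to zero on~$[2,\infty)$. Let $\varphi_\lambda=\lambda^{-4}\varphi(\cdot/\lambda)$
be a mollifier, where $\varphi\in C_0^\infty(\R^4)$ is real, has integral one and
depends only on the Euclidean norm. Finally, we set
\[
T_n=\{\tau\in\R:\ 1/n\le|\tau|\le n\}\,,\qquad
\Omega_n=\{\xi:\ t-r\in T_n\text{ and }t+r\in T_n\}\,.
\]
The sets~$\Omega_n$ are compact, lie in $\{|\xi|\le n\}$ and do not meet the light
cone. Every compact set which avoids the light cone is contained in~$\Omega_n$ for
large~$n$.

\section{The Problem in Position Space}\label{secpos}

In this section we disregard the ansatz~\eqref{ansatz} and keep only its
symmetries. Let $\gamma^r=\vec x\vec\gamma/r$. By a \emph{kernel} we mean a
function
\[
Z(\xi)=Z^s(t,r)+Z^0(t,r)\,\gamma^0+Z^r(t,r)\,\gamma^r
\qquad\text{with}\qquad Z(-\xi)=Z(\xi)^*
\]
and with measurable complex coefficients. The last condition says that replacing
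$t$ by~$-t$ acts on the coefficients by
\begin{equation}\label{refl}
(Z^s,Z^0,Z^r)\ \longmapsto\ \big(\overline{Z^s},\overline{Z^0},-\overline{Z^r}\big)\,.
\end{equation}
Thus a kernel can be prescribed freely for $t>0$. An integrable function is a
kernel if and only if its Fourier transform is symmetric. We write
$|Z|=\max_j|Z^j|$, and $\|\cdot\|$ denotes a matrix norm.

Consider one value $Z=h+u\gamma^0+w\gamma^r$, which we identify with
$z=(h,u,w)\in\C^3$. Set
\[
\mu_1=\re(h\bar u)\,,\quad \mu_2=\re(h\bar w)\,,\quad \mu_3=\im(u\bar w)\,,\qquad
D=\mu_1^2-\mu_2^2-\mu_3^2\,.
\]
Writing out the real and imaginary parts gives the identity
\begin{equation}\label{ident}
\mu_1w=\mu_2u-i\mu_3h\,.
\end{equation}
The trace-free part of~$ZZ^*$ is
$2(\mu_1\gamma^0+\mu_2\gamma^r+\mu_3\,i\gamma^0\gamma^r)$. The three matrices in
this sum anticommute and have the squares $1,-1,-1$. So the trace-free part has the
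square~$4D$, and the eigenvalues of~$ZZ^*$ are real exactly if $D\ge0$. In this case,
\begin{align}
\M(Z)&=4\,\big(\mu_1\gamma^0+\mu_2\gamma^r+\mu_3\,i\gamma^0\gamma^r\big)\,,\label{Mform}\\
Q(Z)&=2\,\big((\mu_1u-\mu_2w)+(\mu_1h-i\mu_3w)\,\gamma^0+(\mu_2h-i\mu_3u)\,\gamma^r\big)\,.
\label{Qform}
\end{align}
Here the coefficient of~$\gamma^0\gamma^r$ in~$Q(Z)$ has dropped out
by~\eqref{ident}. If $D<0$, both matrices vanish.

If~$Z$ is a kernel, \eqref{refl} shows that $\mu_1,\mu_2,\mu_3$ are even, odd and
even in~$t$, respectively, and that~$Q(Z)$ is again a kernel.

We call~$z$ \emph{regular} if $D\ne0$ or $\mu_1=\mu_2=\mu_3=0$. The maps~$\M$
and~$Q$ are continuous at every regular point. Away from the light cone the
values of~$P$ are regular, because there the trace-free part of~$PP^*$ is a multiple
of~$\slashed\xi$ and $\xi^2\neq0$.

The next two lemmas are observations~(c) and~(a) of the introduction.

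\begin{Lemma}\label{lemoff}
Let $v=|h|+|u|$. If $|w|>v$, then $\M(Z)=Q(Z)=0$. Consequently, there is an
absolute constant~$C$ such that for all~$w$,
\[
\|\M(Z)\|^{3/2}+\|Q(Z)\|\le C\,v^3\,.
\]
\end{Lemma}
\begin{proof}
If $\M(Z)\ne0$, then $\mu_2^2+\mu_3^2\le\mu_1^2$ and $\mu_1\ne0$. In this
case~\eqref{ident} gives $|w|\le v$. The bound follows because~\eqref{Mform}
and~\eqref{Qform} are homogeneous of degree two and three.
\end{proof}

Let $\Phi=(\Phi_2,\Phi_3):\C^3\to\R^3\times\C^3$ be the polynomial map formed by the
coefficients in~\eqref{Mform} and~\eqref{Qform}, and let $U=\{z:D>0\}$.

\begin{Lemma}\label{lemconvex}
The convex hull of~$\Phi(U)$ is all of $\R^3\times\C^3$.
\end{Lemma}
\begin{proof}
Otherwise there is a nonzero real-linear functional $(\ell_2,\ell_3)$ which is
bounded above on~$\Phi(U)$. The set~$U$ is invariant under multiplication by real
numbers $c\neq0$. So for each $z\in U$, the function
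$c^2\ell_2\Phi_2(z)+c^3\ell_3\Phi_3(z)$ of~$c$ is bounded above. This forces
$\ell_3\Phi_3=0$ and $\ell_2\Phi_2\le0$ on~$U$.

Changing the sign of one of $h,u,w$ also preserves~$U$. The values of~$\Phi_2$ at~$z$
and at the three points so obtained add up to zero. Hence $\ell_2\Phi_2=0$ on~$U$.
As~$U$ is open and contains $(1,1,0)$, the polynomials $\ell_2\Phi_2$
and~$\ell_3\Phi_3$ vanish on all of~$\C^3$.

The values of~$\Phi_2$ at $(1,1,0)$, $(1,0,1)$ and $(0,i,1)$ span~$\R^3$. The vectors
\[
\Phi_3(h,u,0)=2\re(h\bar u)\,(u,h,0)\,,\qquad
\Phi_3(h,0,w)=2\re(h\bar w)\,(-w,0,h)
\]
span~$\C^3$ over~$\R$. Thus $\ell_2=\ell_3=0$, a contradiction.
\end{proof}

\begin{Prp}\label{prpmodel}
Let~$\tM$ be as in Theorem~\ref{thm1}, and let~$(R_n)$ be any sequence of continuous
symmetric functions on~$\R^4$. Then there are compactly supported kernels~$Z_n$
with the following properties.
\begin{description}
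\item[(i)] $Z_n=P$ on~$\Omega_n$, and the values of each~$Z_n$ lie in a compact set
of regular points.
\item[(ii)] $\M(Z_n)\to\tM$ as distributions.
\item[(iii)] $\widehat{Q(Z_n)}-R_n\to0$ locally uniformly on~$\R^4$.
\end{description}
\end{Prp}
\begin{proof}
We first choose targets~$\M_n$ and~$Q_n$ for the two expressions. Let
\[
\M_n=\M(P)\ \text{ on }\Omega_n\,,\qquad
\M_n=\chi(|\xi|/n)\,(\tM*\varphi_\lambda)\ \text{ elsewhere}.
\]
Near~$\Omega_n$, the distribution~$\tM$ equals the continuous function~$\M(P)$. So we
can take $\lambda\le1/n$ so small that the two formulas differ by at most~$1/n$
in~$L^1(\Omega_n)$. Then $\M_n\to\tM$ as distributions. Moreover,
\[
\tM*\varphi_\lambda=(\gamma^0\partial_t+\gamma^r\partial_r)(\Box F*\varphi_\lambda)\,,
\]
where $\Box F*\varphi_\lambda$ is a real function of~$(t,r)$ which is odd in~$t$.
Hence~$\M_n$ has the form~\eqref{Mform}, with real coefficients which are even, odd
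and even in~$t$.

By the Weierstrass theorem, there is a polynomial~$\Pi(k)$ which differs from
$R_n-\widehat{1_{\Omega_n}Q(P)}$ by less than~$1/n$ on $\{|k|\le n\}$. We can take it
symmetric, by approximating each real coefficient and averaging over rotations.
Define the kernel~$Q_n$ by
\[
\hat Q_n=\widehat{1_{\Omega_n}Q(P)}+\Pi\,\hat\varphi_{\lambda'}\,.
\]
In position space the second summand is a combination of derivatives
of~$\varphi_{\lambda'}$. So for small~$\lambda'$ we have $Q_n=Q(P)$ on~$\Omega_n$, and
$\|\hat Q_n-R_n\|\le2/n$ on $\{|k|\le n\}$.

On $\{t>0\}\setminus\Omega_n$, the coefficients of $(\M_n,Q_n)$ form a bounded
function of~$(t,r)$ with bounded support and values in $\R^3\times\C^3$. We
approximate it in~$L^1$ by a finite sum $\sum_ly_l1_{X_l}$, where the~$X_l$ are
disjoint, bounded, rotation invariant subsets of $\{t>0\}\setminus\Omega_n$. By
Lemma~\ref{lemconvex}, there are step functions $z_l:\R\to U$ of period one with
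\[
\int_0^1\Phi(z_l(\tau))\,d\tau=y_l\,.
\]
Let~$Z_n$ be the kernel which equals~$P$ on~$\Omega_n$, has the coefficients~$z_l(Nt)$
on~$X_l$, and vanishes on the rest of $\{t\ge0\}$. It satisfies~(i) for every~$N$.

As $N\to\infty$, the functions~$\M(Z_n)$ and~$Q(Z_n)$ stay bounded and are supported
in a fixed compact set. Moreover, $\Phi(z_l(Nt))\to y_l$ weak-$*$ in~$L^\infty$. By the
Arzel\`a--Ascoli theorem, this convergence is uniform on test functions which are
bounded in~$C^1$. The region $t<0$ behaves in the same way by symmetry. So if the
$L^1$-approximation is good enough and~$N$ is large,
\[
\Big\|\int\big(\M(Z_n)-\M_n\big)\psi\,d^4\xi\Big\|
+\Big\|\int\big(Q(Z_n)-Q_n\big)\psi\,d^4\xi\Big\|\le\frac1n\,\|\psi\|_{C^1(\R^4)}
\]
for all~$\psi$. Schwartz functions~$\psi$ give~(ii), and $\psi=e^{-ik\xi}$ gives~(iii).
\end{proof}

\section{The Deformed Mass Shells}\label{secshell}

At high energy, the spherically symmetric states on a mass shell behave like waves
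$\phi(t\mp r)/r$. These depend on a function of only one variable, whereas we need
to approximate functions of two. Shifting the energy by~$\kappa$ multiplies such a
wave by~$e^{-i\kappa t}$. We therefore let the shift oscillate very slowly, so that a
whole interval of values of~$\kappa$ occurs at arbitrarily high energies.

For a large parameter~$\Lambda$ we set
\[
\omega_\beta(p)=\sqrt{p^2+m_\beta^2}\,,\qquad
E_\beta(p)=\omega_\beta(p)+\frac{\sigma(p)}{\Lambda}\,,\qquad
\sigma(p)=1+\sin\log\log(e+p^2)\,.
\]
Since $|\sigma'|\le2p/(e+p^2)$, we may assume that $E_\beta'\ge p/(2\omega_\beta)$ for
$p\ge0$. For $a\in C_0^\infty([0,\infty))$ we define
\begin{equation}\label{cP}
\cP[a](\xi)=\sum_{\beta=1}^3\rho_\beta\int\frac{d^3k}{(2\pi)^4}\;a(p)\,
\frac{m_\beta-\omega_\beta\gamma^0-\vec k\vec\gamma}{2\omega_\beta}\;
e^{-iE_\beta t-i\vec k\vec x}\,.
\end{equation}
For $a=1$ and $E_\beta=\omega_\beta$ this would be~$P$. If~$a$ is real, $\cP[a]$ is a
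kernel. Integrating over the angles, we find its coefficients to be
\begin{equation}\label{polar}
\cP^j[a]=\sum_{\beta=1}^3\frac{\rho_\beta}{8\pi^3r}\int_0^\infty
a(p)\,\theta^j_\beta\;e^{-iE_\beta t}\,dp\,,
\end{equation}
where
\[
\theta^s_\beta=\frac{m_\beta\,p}{\omega_\beta}\,\sin pr\,,\qquad
\theta^0_\beta=-p\,\sin pr\,,\qquad
\theta^r_\beta=-\frac{ip^2}{\omega_\beta}\Big(\cos pr-\frac{\sin pr}{pr}\Big)\,.
\]

By a \emph{tail} we mean a non-negative function in $C_0^\infty((1,\infty))$. Given
three tails $b_s,b_0,b_r$, our regularization is
\begin{equation}\label{tP}
\begin{gathered}
\tP=\cP^s[a_s]+\cP^0[a_0]\,\gamma^0+\cP^r[a_r]\,\gamma^r\,,\\
a_s=\chi(p/\Lambda)+b_s\,,\qquad a_0=\chi(p/\Lambda)+b_0\,,\qquad a_r=a_0+b_r\,.
\end{gathered}
\end{equation}

\begin{Lemma}\label{lemform}
The kernel~$\tP$ has the form~\eqref{ansatz}, and its Fourier transform has compact
support. If $\Lambda\to\infty$ and the tails are bounded by~$1/\Lambda$, then
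$\tP\to P$ as distributions.
\end{Lemma}
\begin{proof}
The Fourier transform of~$\tP$ is
\[
\sum_{\beta=1}^3\frac{\rho_\beta}{2\omega_\beta}\,\delta\big(\omega+E_\beta(p)\big)
\big(a_sm_\beta-a_0\,\omega_\beta\gamma^0-a_r\,\vec k\vec\gamma\big)\,.
\]
For $\omega<-E_\beta(0)$, let $p=K_\beta(\omega)$ be the positive solution of
$E_\beta(p)=-\omega$. With $c_\beta=\rho_\beta\,p/(16\pi^3\omega_\beta E_\beta')>0$, we
obtain~\eqref{ansatz} with
\[
g_\beta=c_\beta\,a_r\,,\qquad f_\beta=c_\beta\,(E_\beta a_r-\omega_\beta a_0)\,,\qquad
h_\beta=c_\beta\,m_\beta\,a_s\,,
\]
all extended by zero to the remaining~$\omega$. These functions are non-negative. In
the stated limit, $a_j\to1$ boundedly and $E_\beta\to\omega_\beta$. So the last claim
follows by dominated convergence.
\end{proof}

We need two standard estimates for~\eqref{cP}, one away from the light cone and one
at infinity.

\begin{Lemma}\label{lemaway}
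{\bf(i)} As $\Lambda\to\infty$, the kernels $P_\Lambda:=\cP[\chi(p/\Lambda)]$ converge
to~$P$ locally uniformly away from the light cone.

\noindent
{\bf(ii)} Fix~$\Lambda$ and $\zeta\in C_0^\infty((0,\infty))$. As $N\to\infty$, we have
$\cP[\zeta(p/N)\,e^{ip\tau}](\xi)\to0$, locally uniformly on the set of
all~$(\xi,\tau)$ with $\tau\ne t-r$ and $\tau\ne t+r$.
\end{Lemma}
\begin{proof}
In~(i) we put $\tau=0$ and split off the part~$\cP[\chi(p)]$, which obviously
converges locally uniformly. In both cases we are left with integrals
\[
\int_{p\ge1}B(\xi,\vec k)\;e^{-i(p(t-\tau)+\vec k\vec x)}\,d^3k\,,
\]
where the amplitude~$B$ includes the factor~$e^{-i(E_\beta-p)t}$. It satisfies
$\|\partial_{\vec k}^\alpha B\|\le C_\alpha\,p^{-|\alpha|}$, uniformly in~$\Lambda$
or~$N$ and locally uniformly in~$\xi$. It also converges locally uniformly with all
derivatives, in case~(ii) to zero.

The gradient of the phase is homogeneous of degree zero in~$\vec k$ and has length at
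least $\big||t-\tau|-r\big|>0$. After four integrations by parts, the integrand is
therefore bounded by~$Cp^{-4}$, and dominated convergence applies. In~(i) the limit
is~$P$ by Lemma~\ref{lemform}.
\end{proof}

For the second estimate we use van der Corput's lemma in the following
form~\cite[Chapter~VIII, \S3.2]{S}. If $E:\R\to\R$ is real analytic and not affine,
and if $\psi\in C_0^\infty(\R)$, then there are $C,\alpha>0$ with
\begin{equation}\label{vdC}
\Big|\int_\R\psi(p)\,e^{i(pr-E(p)t)}\,dp\Big|\le C\,(1+|t|+|r|)^{-\alpha}
\qquad\text{for all }t,r\in\R\,.
\end{equation}

\begin{Lemma}\label{lemL3}
The coefficients~$\tP^s$ and~$\tP^0$ are in~$L^3(\R^4)$.
\end{Lemma}
\begin{proof}
By~\eqref{polar}, they are sums of bounded functions of the form
\[
I(t,r)=\frac1r\int_0^\infty c(p)\,p\,\sin(pr)\,e^{-iE_\beta t}\,dp
=\frac1{2ir}\int_\R c(p)\,p\;e^{i(pr-E_\beta t)}\,dp
\]
with even $c\in C_0^\infty(\R)$. So~\eqref{vdC} gives
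$\sup_t|I|\le C(1+r)^{-1-\alpha}$. Taking~$E_\beta$ as the variable in the first
integral, Plancherel's theorem gives
\[
r^2\int_\R|I|^2\,dt\le2\pi\int_0^\infty\frac{|c|^2p^2}{E_\beta'}\,dp<\infty\,.
\]
Hence $\int|I|^3\,r^2\,dt\,dr\le C\int_0^\infty(1+r)^{-1-\alpha}\,dr<\infty$.
\end{proof}

\section{The Regularization Tails}\label{sectail}

We now show that small tails can change one coefficient of~$\tP$ at will
outside~$\Omega_n$. A given wave profile has frequencies of both signs, and its
Fourier transform need not be small. Both defects are cured by multiplying it with
a trigonometric polynomial as in the next lemma. This changes the profile only a
little in measure. The lemma is essentially a weak form of the analytic
approximation in~\cite[Section~4]{KO}, and its proof uses the product construction
of~\cite[Section~2.2]{KO}.

\begin{Lemma}\label{lemtrig}
For every $\eta>0$ there is a polynomial $S(\theta)=\sum_{l=1}^ds_le^{-il\theta}$ with
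real coefficients $|s_l|\le\eta$, such that $|S-1|\le\eta$ on~$[0,2\pi]$ outside a set
of measure at most~$\eta$.
\end{Lemma}
\begin{proof}
By Runge's theorem, $1/z$ is a uniform limit of polynomials on every closed proper arc
of the unit circle. If the arc is symmetric under conjugation, we may replace the
coefficients by their real parts. Multiplying by~$z$, we get a real polynomial
$q(z)=\sum_{l\ge1}q_lz^l$ with $|q(e^{-i\theta})-1|\le\eta/2$ outside a set of
measure~$\eta/2$. Fix an integer $L\ge\max_l|q_l|/\eta$.

The Fej\'er kernels $F_J(\theta)=\sum_{|l|<J}(1-|l|/J)\,e^{il\theta}$ tend to zero in
measure as $J\to\infty$. Multiplying~$\theta$ by a positive integer preserves the
measure on the circle. Hence
\[
H_J(\theta):=\frac1L\sum_{m=1}^L\big(1-F_J(J^m\theta)\big)\longrightarrow1
\quad\text{in measure.}
\]
The summands have disjoint sets of frequencies. So the coefficients of~$H_J$ are real
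and at most~$1/L$ in modulus, and its frequencies are less than~$J^{L+1}$ in modulus.
Now set
\[
S(\theta)=H_J(\theta)\;q\big(e^{-2iJ^{L+1}\theta}\big)\,.
\]
When we multiply out, all frequencies are negative and distinct, so $|s_l|\le\eta$.
Since~$q$ is bounded on the circle, the estimate for~$S-1$ holds for large~$J$.
\end{proof}

\begin{Prp}\label{prptail}
Fix $n$, $\Lambda$ and $j\in\{s,0,r\}$. For every kernel~$Y$ which vanishes
on~$\Omega_n$, there is a sequence of tails~$b$ along which
\begin{equation}\label{small}
\sup b\to0\,,\qquad \sup_{\Omega_n}|\cP[b]|\to0
\end{equation}
and $\cP^j[b]\to Y^j$ almost everywhere.
\end{Prp}
\begin{proof}
By~\eqref{refl} it suffices to consider the quadrant $t,r>0$. We equip the measurable
functions on it with the metrizable topology of convergence in measure on compact
sets. Let~$V$ be the set of all limits of~$\cP^j[b]$ along sequences of tails
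satisfying~\eqref{small}. It is a convex cone, and a diagonal argument shows that it
is closed. Thus $V_0=V\cap(-V)$ is a closed real vector space. It suffices to show that
$Y^j\in V_0$, because a subsequence then converges almost everywhere. We write
\[
(W\phi)(t,r)=\frac{\phi(t-r)\mp\phi(t+r)}{ir}\,,
\]
with the upper sign for $j=s,0$ and the lower sign for $j=r$.

\smallskip
\emph{Step 1: $e^{-i\kappa t}\,W\phi\in V_0$ whenever $0\le\kappa\le2/\Lambda$,
$\phi\in C_0^\infty(\R\setminus T_n)$ and $\phi(-\tau)=\overline{\phi(\tau)}$.}

We have $\phi(\tau)=\int\hat\phi(q)\,e^{-iq\tau}dq$ with a real Schwartz
function~$\hat\phi$, and we may assume that $|\hat\phi|\le1$. Given $\eta>0$, take~$S$
from Lemma~\ref{lemtrig}. Choose $\zeta\in C_0^\infty((0,\infty))$ with $0\le\zeta\le1$
and $\zeta=1$ on~$[1,d]$. Let $\nu=0$ if $j=s$ and $\nu=1$ otherwise, and set
\[
b_N(p)=p^{-\nu}\,\zeta(p/N)\Big(2\eta+\sum_{l=1}^ds_l\,\hat\phi(p-lN)\Big)\,.
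\]
We let $N\to\infty$ through real numbers with $\sigma(N)=\kappa\Lambda$. For large~$N$,
the sum over~$l$ is at most~$2\eta$ in modulus, because~$\hat\phi$ decays. Hence~$b_N$
is a tail and $b_N\le4\eta$.

To estimate~$\cP[b_N]$ on~$\Omega_n$, we write
\[
\sum_{l=1}^ds_l\,\hat\phi(p-lN)=\frac1{2\pi}\int\phi(\tau)\,S(N\tau)\,e^{ip\tau}\,d\tau\,.
\]
On~$\Omega_n$ we have $t\pm r\in T_n$, whereas $\supp\phi\cup\{0\}$ is disjoint
from~$T_n$. So Lemma~\ref{lemaway}~(ii), applied to~$p^{-\nu}\zeta(p)$, shows that
$\cP[b_N]\to0$ uniformly on~$\Omega_n$. It also shows that the contribution of the
summand~$2\eta$ tends to zero everywhere off the light cone.

We insert the other summands in~\eqref{polar} and substitute $p=lN+q$. For fixed~$q$,
\[
\zeta(p/N)\to1\,,\qquad p/\omega_\beta\to1\,,\qquad E_\beta(p)-p\to\kappa\,.
\]
The last limit holds because $\log\log(e+p^2)-\log\log(e+N^2)\to0$. We express
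$\sin pr$ and $\cos pr$ by exponentials. Since~$\hat\phi$ is integrable, dominated
convergence gives
\[
\cP^j[b_N]-C_j\,e^{-i\kappa t}\;W\big(\phi\,S(N\,\cdot)\big)\longrightarrow0
\quad\text{almost everywhere,}
\]
with the nonzero real constants $C_s=\sum_\beta\rho_\beta m_\beta/(16\pi^3)$ and
$C_r=-C_0=\sum_\beta\rho_\beta/(16\pi^3)$.

Finally, for $N\ge1$ we have $|S(N\tau)-1|\le\eta$ on~$\supp\phi$ outside a set of
measure at most~$C\eta$, where~$C$ depends only on~$\phi$. Letting $\eta\to0$ and
choosing~$N$ large enough for each~$\eta$, we conclude that
$C_j\,e^{-i\kappa t}\,W\phi\in V$. The same holds for~$-\phi$, which proves Step~1.

\smallskip
\emph{Step 2: $Y^j\in V_0$.}

Repeated difference quotients at $\kappa=0$ show that $(it)^l\,W\phi\in V_0$ for all
$l\ge0$. The real polynomials in~$it$ are the functions $q_1(t^2)+it\,q_2(t^2)$ with
real polynomials $q_1,q_2$. By the Weierstrass theorem they approximate every
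continuous function $\psi:(0,\infty)\to\C$ locally uniformly. Hence
$\psi(t)\,W\phi\in V_0$. As~$\psi$ is complex, the symmetry condition on~$\phi$ can now
be dropped: every $\phi\in C_0^\infty(\R\setminus T_n)$ equals $\phi_1+i\phi_2$ with
$\phi_1,\phi_2$ as in Step~1.

Let~$\Psi(t,\tau)$ be any measurable function on $(0,\infty)\times\R$ which vanishes
for $\tau\in T_n$. It is almost everywhere a limit of finite sums of such products
$\psi(t)\phi(\tau)$. Therefore
\begin{equation}\label{Psi}
\frac{\Psi(t,t-r)\mp\Psi(t,t+r)}{ir}\in V_0\,.
\end{equation}
We define~$\Psi$ in the two regions $\tau<t$ and $\tau>t$ by
\[
\Psi(t,t-r)=ir\,Y^j(t,r)\,1_{\{t-r\notin T_n\}}\,,\qquad
\Psi(t,t+r)=\mp ir\,Y^j(t,r)\,1_{\{t-r\in T_n\}}\,.
\]
This function vanishes for $\tau\in T_n$, because $Y=0$ on~$\Omega_n$. With this
choice, the function in~\eqref{Psi} is~$Y^j$.
\end{proof}

\section{The Continuum Limits}\label{seclimit}

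It remains to replace the kernels of Section~\ref{secpos} by regularizations of the
form~\eqref{tP}. As explained in the introduction, the radial tail must be chosen
last.

\begin{Prp}\label{prpreal}
Let $Z=Z_n$ be one of the kernels of Proposition~\ref{prpmodel}, and let $\eta>0$. For
every sufficiently large~$\Lambda$ there are tails $b_s,b_0,b_r\le1/\Lambda$ such that
$|\tP-P|\le\eta$ on~$\Omega_n$ and
\[
\int_{\R^4}\Delta\,d^4\xi\le\eta\,,\qquad\text{where}\quad
\Delta=\|\M(\tP)-\M(Z)\|^{3/2}+\|Q(\tP)-Q(Z)\|\,.
\]
\end{Prp}
\begin{proof}
Let~$X$ be a ball around the origin which contains~$\Omega_n$ and~$\supp Z$, and
let~$|X|$ be its volume. The function $\Delta_0=\|\M(Z)\|^{3/2}+\|Q(Z)\|$ is bounded and
supported in~$X$. The values of~$Z$ lie in a compact set of points at which~$\M$ and~$Q$
are continuous. So there is $\vartheta\in(0,\eta)$ such that at every point~$\xi$,
\begin{equation}\label{cont}
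|\tP-Z|<\vartheta\quad\Longrightarrow\quad\Delta\le\frac{\eta}{4|X|}\,.
\end{equation}
By Lemma~\ref{lemaway}~(i), we have $|P_\Lambda-P|<\vartheta/3$ on~$\Omega_n$ for all
large~$\Lambda$. We fix such a~$\Lambda$.

\smallskip
\emph{The scalar and time components.} We apply Proposition~\ref{prptail}, with $j=s$
and with $j=0$, to the kernel~$Y$ which equals $Z-P_\Lambda$ outside~$\Omega_n$ and zero
on~$\Omega_n$. Going far enough along the two sequences, we get tails
$b_s,b_0\le1/\Lambda$ such that $|\cP[b_s]|,|\cP[b_0]|<\vartheta/3$ on~$\Omega_n$, and
such that the set
\[
G=\big\{\xi\in X:\ |\tP^s-Z^s|<\vartheta\ \text{ and }\ |\tP^0-Z^0|<\vartheta\big\}
\ \supset\ \Omega_n
\]
satisfies $\int_{X\setminus G}\Delta_0\le\eta/4$. From now on~$b_s$ and~$b_0$ are fixed.
By Lemma~\ref{lemL3}, the function $v=|\tP^s|+|\tP^0|$ is in~$L^3(\R^4)$. So
Lemma~\ref{lemoff} gives a bound which does not depend on~$b_r$,
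\begin{equation}\label{dom}
\Delta\le C\,(v^3+\Delta_0)\in L^1(\R^4)\,.
\end{equation}

\emph{The radial component.} We set
\[
w=Z^r\ \text{ on }G\,,\qquad w=i\,(v+1)\ \text{ on }\R^4\setminus G\,.
\]
Both~$G$ and~$v$ are invariant under rotations and under $t\mapsto-t$. Hence~$w$ has the
symmetry~\eqref{refl} of a radial coefficient. We apply Proposition~\ref{prptail} with
$j=r$ to the kernel which equals $(w-\cP^r[a_0])\,\gamma^r$ outside~$\Omega_n$ and zero
on~$\Omega_n$, and we let~$b_r$ run through the resulting sequence. Eventually
$b_r\le1/\Lambda$ and $|\tP-P|<\vartheta$ on~$\Omega_n$. Outside~$\Omega_n$ we have
$\tP^r\to w$ almost everywhere.

Thus at almost every point of~$G$, the estimate~\eqref{cont} eventually applies. At
almost every point outside~$G$ we eventually have $|\tP^r|>v$, and then
$\Delta=\Delta_0$ by Lemma~\ref{lemoff}. In view of~\eqref{dom}, Fatou's lemma gives
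\[
\limsup\int_{\R^4}\Delta\ \le\ \frac\eta4+\int_{X\setminus G}\Delta_0\ \le\ \frac\eta2\,.
\]
So every sufficiently late~$b_r$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Choose continuous, rotation invariant functions $\chi_n:\R^4\to[0,1]$ with compact
support in~$\Cl$, such that on each compact subset of~$\Cl$ we have $\chi_n=1$ for
large~$n$. Choose $\lambda_n\searrow0$ so that $\hat Q*\varphi_{\lambda_n}$ is defined
near~$\supp\chi_n$. Then
\begin{equation}\label{Rn}
R_n=\chi_n\,(\hat Q*\varphi_{\lambda_n})+(1-\chi_n)\,(n+\gamma^0)
\end{equation}
is continuous and symmetric. Let~$Z_n$ be the corresponding kernels of
Proposition~\ref{prpmodel}. Let~$\tP_n$ be given by Proposition~\ref{prpreal} with
$\eta=1/n$ and $\Lambda\ge n$. Then
\begin{equation}\label{close}
\M(\tP_n)-\M(Z_n)\to0\ \text{ in }L^{3/2}(\R^4)\,,\qquad
Q(\tP_n)-Q(Z_n)\to0\ \text{ in }L^1(\R^4)\,.
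\end{equation}
Choose a strictly decreasing sequence $\varepsilon_n\to0$ such that the Fourier
transform of~$\tP_n$ is supported in $\{|k|\le\varepsilon_n^{-1}\}$. We set
$P^\varepsilon=\tP_n$ for $\varepsilon_{n+1}<\varepsilon\le\varepsilon_n$ (and
$P^\varepsilon=0$ for $\varepsilon>\varepsilon_1$).

Assertion~(1) is Lemma~\ref{lemform}. The three properties in the last sentence of the
theorem hold by construction. Assertion~(2) follows from~\eqref{close} and
Proposition~\ref{prpmodel}~(ii). By~\eqref{close} and Proposition~\ref{prpmodel}~(iii),
\[
\widehat{Q(\tP_n)}(k)-R_n(k)\to0\qquad\text{for every }k\in\R^4\,.
\]
For $k\in\Cl$ we have $R_n(k)\to\hat Q(k)$, which proves~(3). For $k\notin\Cl$ we have
$R_n(k)=n+\gamma^0$. Since~$Q(\tP_n)$ is a kernel, its Fourier transform at~$k$ is
$c+y_j\gamma^j$ with real coefficients, and we conclude that $c-n\to0$ and
$y\to(1,0,0,0)$. The eigenvalues $c\pm\sqrt{y_jy^j}$ are therefore real for large~$n$
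and tend to~$+\infty$. This proves~(4).
\end{proof}

\section{Other Limits inside the Lower Mass Cone}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Add~$\chi_nR$ to the right side of~\eqref{Rn}. The rest of the proof is unchanged.
\end{proof}

In particular, one can take $R=c_5\,\slashed k/k^4+c_6/k^2$. These terms are discussed
in~\cite[Section~12]{F}, where it is conjectured that additional layers near the light
cone cannot produce them. Theorem~\ref{thm2} shows that they do occur as limits
on~$\Cl$ within the ansatz~\eqref{ansatz}. It makes no statement on the convergence
of~$Q^\varepsilon$ in position space.

\section{Concluding Remarks}

\begin{Remark}[the number of generations]
The proof uses only that the masses and weights are positive. It applies to any finite
number of Dirac seas. This includes a single sea, for which the count of parameters
in~\cite[Remark~13.1]{F} suggests that the theorem should fail.
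\end{Remark}

\begin{Remark}[length scales]
We labelled the family so that~$\hat P^\varepsilon$ vanishes beyond~$\varepsilon^{-1}$.
Since Proposition~\ref{prpreal} holds for all large~$\Lambda$, one can instead take
$\varepsilon=1/\Lambda$. Then~$P^\varepsilon$ is a plain cutoff at the
scale~$\varepsilon^{-1}$, up to a shift of the mass shells by at most~$2\varepsilon$ and
up to tails of height at most~$2\varepsilon$. With this labelling the tails extend far
beyond~$\varepsilon^{-1}$.
\end{Remark}

\begin{Remark}[what the longer proof provides]
The construction in~\cite{F} gives explicit powers of~$\varepsilon$ for the positions
and widths of its layers. Our argument gives no rates. Nor does it address half
occupied surface states or the normalization of the states, which are discussed
in~\cite[Section~13]{F} but are not part of the theorem. Theorem~\ref{thm2} shows that
conditions (1), (2) and~(4) do not single out the convolution~\eqref{conv} among the
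possible limits. A derivation of this formula therefore needs further conditions on
the regularization.
\end{Remark}

\begin{thebibliography}{9}
\bibitem{PFP} F.~Finster, ``The Principle of the Fermionic Projector,''
\emph{AMS/IP Studies in Advanced Mathematics} {\bf35} (2006)
\bibitem{F} F.~Finster, ``On the regularized fermionic projector of the vacuum,''
arXiv:math-ph/0612003, \emph{J.\ Math.\ Phys.}\ {\bf49} (2008) 032304
\bibitem{FF} F.~Finster, P.~Fischer, ``A canonical construction of the extended
Hilbert space for causal fermion systems,'' arXiv:2504.18276 (2025)
\bibitem{FH} F.~Finster, S.~Hoch, ``An action principle for the masses of Dirac
particles,'' arXiv:0712.0678 (2007)
\bibitem{FKO} F.~Finster, N.~Kamran, M.~Oppio, ``The linear dynamics of wave functions
in causal fermion systems,'' arXiv:2101.08673 (2021)
\bibitem{G} M.~Gromov, ``Partial Differential Relations,'' \emph{Springer} (1986)
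\bibitem{KO} G.~Kozma, A.~Olevski\u{\i}, ``Menshov representation spectra,''
arXiv:math/0510616, \emph{J.\ Anal.\ Math.}\ {\bf84} (2001) 361--393
\bibitem{S} E.M.~Stein, ``Harmonic Analysis: Real-Variable Methods, Orthogonality, and
Oscillatory Integrals,'' \emph{Princeton University Press} (1993)
\end{thebibliography}

\end{document}
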